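\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\map}{\dashrightarrow}
\newcommand{\tS}{\widetilde S}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Bl}{\operatorname{Bl}}

\begin{document}

\title[Three quadrics in $\p^7$ and Pfaffian cubics]{On intersections of three quadrics in $\p^7$ and Pfaffian cubic fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14E08; Secondary 14M15, 14J28, 14J70}
\keywords{Rationality of fourfolds, Pfaffian cubics, Castelnuovo surfaces}

\begin{abstract}
Russo and Staglian\`o showed, using computer algebra and a flop, that a general intersection $X\subset\p^7$ of three quadrics through an internal projection of a K3 surface of genus $8$ is birational to a cubic fourfold of discriminant $14$, which contains the Castelnuovo surface of $X$ as a smooth surface of degree $13$. We prove their theorem by the linear algebra of skew forms in six variables. The cubic is the Pfaffian dual of the K3 surface, the birational map is inverted by solving three linear equations, and the Castelnuovo surface is obtained by dualizing a net of Pl\"ucker quadrics.
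\end{abstract}

\maketitle

\section*{Introduction}

Smooth complete intersections of three quadrics $X\subset\p^7$ form a family of Fano fourfolds in which rationality varies. Hassett, Pirutka and Tschinkel proved in \cite{HPT} that the very general member is not stably rational, while the rational members are dense. Their rational examples come from odd degree multisections of a quadric surface bundle introduced by Beauville \cite{Be}. By a theorem of O'Grady \cite{OG}, the middle cohomology of $X$ is governed by the double plane $S_X$ branched along the discriminant octic, when this curve is smooth. One therefore expects to meet $S_X$ in the base locus of a rational parametrization of $X$.

Russo and Staglian\`o \cite{RS} constructed explicit birational maps in which this happens. Their central result of this kind, \cite[Theorem 3.7]{RS}, concerns a general $X$ through an internal projection $S\subset\p^7$ of a general K3 surface $\tS\subset\p^8$ of degree $14$. It says that $X$ is birational to a cubic fourfold $W$ of discriminant $14$, that $\tS$ is the K3 surface associated to $W$, and that $W$ contains the Castelnuovo surface of $X$ as a smooth minimal surface $U$ of degree $13$. Their proof, the only one known to us, starts from a special Cremona transformation of $\p^8$ and sorts the $120$ lines through a point of a quintic hypersurface in order to find a congruence of $9$-secant quintic curves. The forms of degree $9$ with multiplicity $5$ along $S$, the cubic $W$ and the surface $U$ are then computed with \emph{Macaulay2}. Finally the map is factored through a flop, and $U$ and $\tS$ are recognized by comparing Hodge structures.

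Here we prove the whole statement by hand (Theorem \ref{main}), using none of these steps. Write $\tS=G(2,V)\cap\p(L^\perp)$, where $L$ is a six dimensional space of skew forms on $V=\C^6$, and let $W\subset\p(L)$ be the Pfaffian cubic. A general point of $\p^7$ lifts to exactly one bivector $x$ of rank four, and the birational map is
\[
x\ \longmapsto\ \text{the form in $L$ which vanishes on the support of $x$}.
\]
The supports vary in an affine space, on which both the fibres of this map and the quadrics through $S$ become \emph{linear}. This gives birationality (\S\ref{sec:map}). The quadrics containing $X$ extend to Pl\"ucker quadrics of rank $10$, and the dual of each of these meets $\p(L)$ in two points. These pairs of points sweep out $U$, which is thus a double plane by construction (\S\ref{sec:U}). Apart from textbook facts, we use only Mukai's description of $\tS$ and, for the assertion on the associated K3 surface, the theorem of Beauville and Donagi. The factorization through a flop is not part of the statement, and we do not reprove it.

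Several ingredients have precedents. Four dimensional subspaces that are isotropic for forms of $L$ are the device by which Beauville and Donagi \cite{BD} match the lines of $W$ with the secants of $\tS$; see also \cite[\S2]{IR}. A bundle of Lagrangian Grassmannians over a cubic fourfold, close to the bundle used in \S\ref{sec:map}, occurs in Zuliani's study of the blow-up of $\p^8$ along $\tS$ \cite{Zu}. It is classical that orthogonal linear sections of dual quadrics have the same discriminant; see \cite{KP} for a categorical version. Staglian\`o \cite{St} obtained the surface of degree $13$ by a different route, from a Cremona transformation of $\p^6$.

For completeness, \S\ref{sec:odd} gives a short proof of the general rationality criterion \cite[Theorem 1.7]{RS}. That section is independent of the others, and its method is not new.

\section{Preliminaries}

We work over $\C$. Projective spaces parametrize lines, $G(k,V)$ parametrizes vector subspaces of dimension $k$, and $h$ denotes a hyperplane class.

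\subsection{Associated surfaces}\label{ass}

Let $X\subset\p^7$ be an intersection of three quadrics whose discriminant octic $C_X\subset\p^2$ is smooth. The \emph{associated Castelnuovo surface} is the double cover $\pi:S_X\to\p^2$ branched along $C_X$. Its canonical bundle $\pi^*\mathcal O(1)$ is ample. So it is minimal of general type, with $K^2=2$, $p_g=3$, $q=0$ and $c_2=46$. As in \cite{RS}, we write $[X]\in\mathcal M_{(2,2,2);7}^{[d,m]}$ if $X$ contains a $2$-cycle of degree $d$ and self-intersection $m$.

A smooth cubic fourfold $W$ belongs to Hassett's divisor $\mathcal C_{14}$ if $H^4(W,\Z)$ contains a saturated rank two lattice $\Lambda\ni h^2$ of Hodge classes with discriminant $14$. A polarized K3 surface $(\tS,l)$ is \emph{associated} to $(W,\Lambda)$ if $\Lambda^\perp$ is Hodge isometric to $l^\perp\subset H^2(\tS,\Z)(-1)$, where the twist also reverses the sign of the form; see \cite{Ha}.

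Let $\Sigma$ be a smooth surface in a smooth fourfold $Y$ with $c(T_Y)=1+ah+bh^2+\cdots$. The normal bundle sequence gives
\begin{equation}\label{self}
(\Sigma^2)_Y=c_2(N_{\Sigma/Y})=b\deg\Sigma+a\,h\cdot K_\Sigma+K_\Sigma^2-c_2(\Sigma).
\end{equation}
Here $(a,b)=(2,4)$ for three quadrics in $\p^7$ and $(a,b)=(3,6)$ for a cubic in $\p^5$.

\subsection{K3 surfaces of genus 8 and Pfaffian cubics}

Let $V$ be a vector space of dimension six. Fix an isomorphism $\wedge^6V\simeq\C$, so that $\wedge^4V=\wedge^2V^*$. We omit the sign $\wedge$ between elements of even degree. Given a basis $(e_i)$ with dual basis $(e^i)$, we put $e_{ij}=e_i\wedge e_j$. We write $x=\sum_{i<j}x_{ij}e_{ij}$ for a bivector and $w_{ij}=w(e_i,e_j)$ for a skew form. A bivector of rank four lies in $\wedge^2B$ for a unique $B\in G(4,V)$, its \emph{support}.

For a general $L\in G(6,\wedge^2V^*)$ let
\[
\tS=G(2,V)\cap\p(L^\perp)\subset\p^8,\qquad W=\{[w]\in\p(L): w\text{ is degenerate}\}\subset\p^5 .
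\]

\begin{thm}[Mukai \cite{Mu}]\label{mukai}
The surface $\tS$, with its hyperplane class $l$, is a general polarized K3 surface of degree $14$. In particular $\Pic(\tS)=\Z l$ for very general $L$.
\end{thm}

\begin{thm}[Beauville--Donagi \cite{BD}]\label{bd}
The cubic fourfold $W$ is smooth and rational, and its variety of lines $F(W)$ is naturally isomorphic to $\tS^{[2]}$. In the resulting decomposition $H^2(F(W),\Z)=H^2(\tS,\Z)\oplus_\perp\Z\delta$, the Pl\"ucker class is $g=2l-5\delta$. The Abel--Jacobi map induces a Hodge isometry from $(h^2)^\perp\subset H^4(W,\Z)$ onto $g^\perp(-1)$.
\end{thm}

\subsection{The internal projection and its quadrics}\label{setup}

Fix $A\in G(2,V)$ and a generator $p$ of $\wedge^2A$. A basis of $V$ is \emph{adapted} if $A=\langle e_1,e_2\rangle$. Put
\[
P=\{w\in\wedge^2V^*:w|_A=0\},\qquad T=A\wedge V=\{n\in\wedge^2V:np=0\}.
\]
These spaces have dimensions $14$ and $9$. Since $G(2,V)$ is homogeneous, a general $L\in G(6,P)$ gives a general $\tS$ together with a general point $[p]\in\tS$. The projection from $[p]$ is a surface
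\[
S\subset\p(E)=\p^7,\qquad E=L^\perp/\C p=(P/L)^* .
\]

In $P$, the forms of rank two have codimension $6$, and the forms whose kernel contains $A$ have codimension $8$. So $\p(L)$ avoids both. Choosing a symplectic basis of $V/\ker w$, we can therefore write each $[w]\in W$ in a suitable adapted basis as
\begin{equation}\label{types}
\text{(I)}\quad w=e^1\wedge e^3+e^2\wedge e^4\qquad\text{or}\qquad\text{(II)}\quad w=e^1\wedge e^3+e^4\wedge e^5,
\end{equation}
according as $A\cap\ker w$ has dimension $0$ or $1$. In case (II) the $2\times4$ matrix $(w_{ij})_{i\le2<j}$ has rank one, which is a condition of codimension $3$. Hence a general point of $W$ has type (I).

\begin{lem}\label{quadrics}
The surface $S$ is isomorphic to $\Bl_{[p]}\tS$. The quadratic forms on $E$ vanishing on $S$ are those induced by $q_n(x)=nx^2$ with $n\in T$.
\end{lem}

\begin{proof}
The Grassmannian is arithmetically Cohen--Macaulay, so the ideal of $\tS$ is generated by the Pl\"ucker quadrics $q_n$, $n\in\wedge^2V$. As $\tS$ is general, it contains no line. Thus every line meets $\tS$ in length at most two, and the projection embeds $\Bl_{[p]}\tS$.

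The quadrics through $S$ correspond to the quadrics through $\tS$ that are singular at $[p]$. For $q_n$ this means that $npx=0$ for all $x\in L^\perp$, that is, $np\in L$. The kernel of the skew form $np$ contains $A$, so $np\in L$ if and only if $np=0$.
\end{proof}

A general intersection of three quadrics through $S$ is therefore
\[
X=\{[x]\in\p(E):q_n(x)=0\text{ for all }n\in N\},\qquad N\in G(3,T)\text{ general}.
\]
Every $n\in T$ has the form $e_1\wedge v_1+e_2\wedge v_2$. Linear dependence of $v_1,v_2$ modulo $A$ is a condition of codimension $3$, which the plane $\p(N)$ avoids. So each nonzero $n\in N$ is, in a suitable adapted basis,
\begin{equation}\label{nform}
n=e_{13}+e_{24}.
\end{equation}

Until the end of \S\ref{sec:map} the pair $(L,N)$ is general. All our conditions on it are constructible, so we may check each of them by fixing one member of the pair and varying the other. We shall use the following standard count: in $G(k,\C^m)$, the subspaces meeting a fixed $\C^d$ in dimension at least $r$, where $\max(0,k+d-m)\le r\le\min(k,d)$, form an irreducible subvariety of codimension
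\begin{equation}\label{schubert}
r(m-k-d+r).
\end{equation}

\section{Dual quadrics and the associated Castelnuovo surface}\label{sec:U}

\subsection{The double plane}

For $n$ as in \eqref{nform}, the form $q_n$ on $\wedge^2V$ is a nonzero multiple of
\[
(x_{13}+x_{24})x_{56}-x_{15}x_{36}+x_{16}x_{35}-x_{25}x_{46}+x_{26}x_{45}.
\]
It has rank $10$, and the annihilator of its kernel is
\begin{equation}\label{Dn}
D_n=\{nx:x\in\wedge^2V\}=\{w\in P: w_{14}=w_{23}=w_{13}-w_{24}=w_{34}=0\}.
\end{equation}
Thus $q_n$ is a nondegenerate form on $D_n^*$. Its inverse is the form on $D_n$ given by $q_n^\vee(nx)=nx^2$. Since $q_n$ is displayed above as a sum of five hyperbolic planes, $q_n^\vee$ is a nonzero multiple of
\begin{equation}\label{dual}
w_{13}w_{56}-w_{15}w_{36}+w_{16}w_{35}-w_{25}w_{46}+w_{26}w_{45}.
\end{equation}
The smooth eight dimensional quadrics $Q_n=\{q_n^\vee=0\}\subset\p(D_n)$ form a bundle $Q\subset\p(N)\times\p(P)$ over $\p(N)$. We define, as a scheme,
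\[
U=Q\cap\bigl(\p(N)\times\p(L)\bigr).
\]

\begin{prop}\label{double}
The curve $C_X$ is smooth, and $U\to\p(N)$ is the double cover branched along it. Hence $U\simeq S_X$. Moreover $X$ is a smooth irreducible fourfold.
\end{prop}

\begin{proof}
Fix $N$ and put $L_n=L\cap D_n$. For a given $n$, the condition $\dim L_n\ge3$ has codimension $3$ in $G(6,P)$ by \eqref{schubert}. The lines of $Q_n$ depend on $13$ parameters, so the condition that $\p(L)$ contain one of them has codimension at least $16-13=3$. As $\p(N)$ is a plane, it follows that for \emph{every} $[n]$ the space $L_n$ has dimension two and $q_n^\vee|_{L_n}\ne0$.

So $U\to\p(N)$ is a flat double cover, given locally by $t^2=\Delta$, where $\Delta$ is the discriminant of this binary form. Since $Q$ is smooth and $L$ is general, $U$ is smooth by Bertini's theorem. Hence the branch divisor $\Delta=0$ is smooth.

Because $\dim L_n=2$, the map $D_n\to P/L$ is onto. Dually, $E$ is a subspace of $D_n^*$ with annihilator $L_n$. Locally on $\p(N)$, complete a basis of $E$ to a frame of $D_n^*$, and let $\Gamma$ be the matrix of $q_n$ in this frame. The upper left $8\times8$ minor of $\Gamma$ is an equation of $C_X$. The lower right $2\times2$ minor of $\Gamma^{-1}$ is $\Delta$, up to a unit. By Jacobi's identity for complementary minors, these two minors differ by the unit $\det\Gamma$. So the branch divisor is $C_X$.

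Suppose that $X$ is not smooth of dimension four at some $[x]\in X$. Then $x$ lies in the kernel of $q_n|_E$ for some nonzero $n\in N$. Take any $m\in N$ and a basis of $E$ starting with $x$. The matrix of $q_n+\varepsilon q_m$ has first entry zero, and its first row and column are divisible by $\varepsilon$. Its determinant is therefore divisible by $\varepsilon^2$. This makes $C_X$ singular at $[n]$, a contradiction. So $X$ is a smooth complete intersection, and hence irreducible.
\end{proof}

\subsection{The embedding in the Pfaffian cubic}

To embed $U$ in $\p(L)$ we show that it satisfies equations which are linear in $n$. For $n\in T$ and $w\in P$ define an endomorphism $\varphi=\varphi_{n,w}$ of $V$ by
\[
\varphi(u)=\lambda u+\iota_{w(u,\cdot)}\,n,\qquad\lambda=\tfrac12\langle w,n\rangle=\tfrac12\sum_{i<j}w_{ij}n_{ij},
\]
where $\iota_\alpha(a\wedge b)=\alpha(a)b-\alpha(b)a$. It is bilinear in $(n,w)$, so
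\[
T_w=\{n\in T:\ \varphi_{n,w}(A)=0,\ \ \varphi_{n,w}(V)\subset\ker w\}
\]
is a linear subspace of $T$.

\begin{lem}\label{linear}
\begin{enumerate}
\item If $([n],[w])\in U$, then $n\in T_w$ and $[w]\in W$.
\item For every $[w]\in W$ we have $\dim T_w\le5$. If $w$ has type {\rm(I)} then, in the basis of \eqref{types},
\[
T_w\subset\langle e_{13}+e_{24},\,e_{15},\,e_{16},\,e_{25},\,e_{26}\rangle .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) In the basis of \eqref{nform} we have $\lambda=w_{13}=w_{24}$ and
\[
\varphi(u)=\lambda u+w(u,e_1)e_3-w(u,e_3)e_1+w(u,e_2)e_4-w(u,e_4)e_2 .
\]
By \eqref{Dn}, $\varphi$ kills $e_1,\dots,e_4$. The bilinear form $w(\varphi(u),v)$ is skew, and its value at $(e_5,e_6)$ is \eqref{dual}, which vanishes. So this form is zero and $n\in T_w$. If $w$ were nondegenerate, we would get $\varphi=0$. Then the endomorphism $u\mapsto\iota_{w(u,\cdot)}n$, of rank four, would be a scalar, which is absurd.

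(2) Use the basis of \eqref{types}. For both types and all $n\in T$,
\[
\varphi(e_1)=(\lambda-n_{13})e_1-n_{23}e_2,\qquad \varphi(e_3)=\lambda e_3-\sum_{j\ge2}n_{1j}e_j .
\]
In type (I) we also have $\varphi(e_2)=-n_{14}e_1+(\lambda-n_{24})e_2$, and $\ker w=\langle e_5,e_6\rangle$. So $n\in T_w$ forces $n_{13}=n_{24}$ and $n_{23}=n_{14}=n_{12}=0$. In type (II) we have $\lambda=n_{13}/2$ and $\ker w=\langle e_2,e_6\rangle$. So $n\in T_w$ forces $n_{13}=n_{23}=n_{14}=n_{15}=0$.
\end{proof}

\begin{prop}\label{embed}
The second projection embeds $U$ in $W$, with $\deg U=13$ and $h\cdot K_U=9$.
\end{prop}

\begin{proof}
Fix $L$. For a given $[w]\in W$, the condition $\dim(N\cap T_w)\ge2$ has codimension at least $6$ in $G(3,T)$, by Lemma \ref{linear}(2) and \eqref{schubert}. Since $\dim W=4$, we have $\dim(N\cap T_w)\le1$ for every $[w]\in W$.

The scheme $U$ is reduced, so by Lemma \ref{linear}(1) it maps to $W$ and satisfies the bihomogeneous equations $\varphi|_A=0$ and $w(\varphi(\cdot),\cdot)=0$. These are linear in $n$. Hence the scheme-theoretic fibre of $U$ over $[w]$ lies in the linear space $\p(N\cap T_w)$, and is empty or a reduced point. A proper morphism with such fibres is a closed embedding.

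Let $K$ and $H$ be the hyperplane classes of $\p(N)$ and $\p(L)$, so that $K|_U=K_U$ and $H|_U=h$. Write $n=e_1\wedge v_1+e_2\wedge v_2$ with $v_1,v_2$ linear in $n$. By \eqref{Dn}, the $\p^1$-bundle $\{w\in L_n\}\subset\p(N)\times\p(L)$ is the transversal intersection of the four divisors
\[
w(e_1,v_2)=0,\qquad w(e_2,v_1)=0,\qquad w(e_1,v_1)=w(e_2,v_2),\qquad w(v_1,v_2)=0 .
\]
In this bundle $U$ is the zero divisor of $q_n^\vee(w)$, which is homogeneous of degree $2$ in $w$ and of degree $-1$ in $n$. As $K^3=0$,
\[
[U]=(H+K)^3(H+2K)(2H-K)=2H^5+9H^4K+13H^3K^2 .
\]
Multiplying by $H^2$ and by $HK$ gives $13$ and $9$.
\end{proof}

\section{The congruence of unisecant 3-folds and the birational map}\label{sec:map}

\subsection{The affine space of supports}

Let $\A$ be the affine space of all $B\in G(4,V)$ with $V=A\oplus B$. An adapted basis gives affine coordinates $(s_j,t_j)_{3\le j\le6}$ on $\A$, where $B$ is spanned by the vectors $b_j=e_j+s_je_1+t_je_2$. For $n\in T$ put $f_n(B)=n\beta/p\beta$, where $\beta$ is any generator of $\wedge^4B$. Taking $\beta=b_3\wedge\dots\wedge b_6$ we find, up to a common nonzero constant,
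\[
f_{e_{12}}=1,\qquad f_{e_{1j}}=-t_j,\qquad f_{e_{2j}}=s_j\qquad(3\le j\le6).
\]
So \emph{$n\mapsto f_n$ identifies $T$ with the space of affine linear functions on $\A$}.

For $w$ of type (I) let $\A_w=\{B\in\A:w|_B=0\}$. In the basis of \eqref{types}, the equations $w(b_i,b_j)=0$ read
\begin{equation}\label{Aw}
s_4=t_3,\qquad s_5=s_6=t_5=t_6=0 .
\end{equation}
So $\A_w$ is an affine subspace of dimension three. The pairs $([w],B)$, with $[w]\in W$ of type (I) and $B\in\A_w$, therefore form a smooth irreducible variety of dimension seven. Let $\Omega$ be its open subset defined by the following condition:
\begin{itemize}
\item[$(*)$] the restriction map $L\to\wedge^2B^*$ has kernel exactly $\C w$, and the annihilator $L^\perp\cap\wedge^2B$ of its image is spanned by a bivector $x$ of rank four.
\end{itemize}

\begin{prop}\label{congr}
The set $\Omega$ is not empty, and $([w],B)\mapsto[x\bmod p]$ is an open embedding of $\Omega$ in $\p(E)=\p^7$.
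\end{prop}

\begin{proof}
The forms of type (I) in $P$ are one orbit of the stabilizer of $A$ in $GL(V)$, which is connected. Hence the triples $([w],B,L)$, with $w\in L\subset P$ of type (I) and $B\in\A_w$, form an irreducible variety. It dominates $G(6,P)$, and $(*)$ is an open condition on it. So it is enough to find one triple satisfying $(*)$. Given $w$ and $B$, choose any $x\in\wedge^2B$ of rank four. As $P\to\wedge^2B^*$ is onto, we can take for $L$ the span of $w$ and of five forms restricting to a basis of $x^\perp\subset\wedge^2B^*$.

For a point of $\Omega$ we have $x^3=0$ and $px^2\neq0$. Since $(x+tp)^3=3t\,px^2$, the bivector $x$ is the only degenerate one in its class modulo $p$. This class therefore determines $x$, then the support $B$ of $x$, and then $[w]$ by $(*)$. So our morphism is injective. An injective morphism between smooth irreducible complex varieties of the same dimension is an open embedding.
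\end{proof}

We now regard $\Omega$ as an open subset of $\p^7$, and let $\mu:\Omega\to W$ be the projection. Its image $W^\circ$ is open and dense, and its fibre $\Omega_w$ over $[w]\in W^\circ$ is open and dense in $\A_w$. Since $x^2$ generates $\wedge^4B$, we have $f_n(B)=q_n(x)/q_p(x)$ on $\Omega$. Therefore
\begin{equation}\label{fibre}
X\cap\Omega_w=\{B\in\Omega_w: f_n(B)=0\text{ for all }n\in N\}.
\end{equation}

\begin{prop}\label{birat}
The map $\mu$ restricts to a birational map $X\map W$. The surface $U$ is an irreducible component of the base locus of the inverse.
\end{prop}

\begin{proof}
Fix $L$. By \eqref{fibre}, $X\cap\Omega_w$ is defined by three affine linear equations on $\A_w\simeq\C^3$, and these are arbitrary as $N$ varies. The pairs $([w],N)$ for which the system has a unique solution, and this solution lies in $\Omega_w$, form a nonempty open subset of $W^\circ\times G(3,T)$. So for general $N$, Cramer's rule inverts $\mu|_X$ over a dense open subset of $W$. As $X$ is irreducible, $\mu|_X$ is birational.

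Now consider the pairs $([w],N)\in W\times G(3,T)$ with $N\cap T_w\ne0$. Call such a pair \emph{good} if $[w]\in W^\circ$ and $X\cap\Omega_w$ is a curve. For fixed $w$, the condition $N\cap T_w\neq0$ defines an irreducible set of codimension at least two, by \eqref{schubert}. Its general member is spanned by some $n\in T_w$ and two general elements of $T$. If $[w]\in W^\circ$, then $f_n$ vanishes on $\A_w$, by Lemma \ref{linear}(2) and \eqref{Aw}. So this general member cuts out a general line of $\A_w$, and the pair is good.

Thus the pairs which are not good have codimension at least three over each point of $W^\circ$, and at least two over each point of $W\setminus W^\circ$. In all, they have dimension at most $\dim G(3,T)+1$. For general $N$ they therefore account for at most a curve in $W$. Every $[w]\in U$ has $N\cap T_w\neq0$ by Lemma \ref{linear}(1), so $\mu|_X$ contracts a curve to the general point of $U$. The inverse map cannot be regular at such a point. Its base locus has dimension at most two because $W$ is smooth, so $U$ is a component of it.
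\end{proof}

\subsection{The theorem of Russo and Staglian\`o}

\begin{thm}[{\cite[Theorem 3.7]{RS}}]\label{main}
Let $\tS\subset\p^8$ be a general K3 surface of degree $14$, let $S\subset\p^7$ be its projection from a general point of $\tS$, and let $X$ be a general intersection of three quadrics through $S$. Then $X$ is a smooth fourfold, and there is a birational map $\mu:X\map W$ to a smooth cubic fourfold such that:
\begin{enumerate}
\item $W$ contains a smooth minimal Castelnuovo surface $U$ of degree $13$ and sectional genus $12$;
\item $U$ is isomorphic to the associated surface $S_X$, and is a component of the base locus of $\mu^{-1}$;
\item $[X]\in\mathcal M_{(2,2,2);7}^{[13,28]}$ and $[W]\in\mathcal C_{14}$;
\item $\tS$ is the K3 surface associated to $(W,\langle h^2,U\rangle)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{mukai} and Lemma \ref{quadrics}, the data come from a general pair $(L,N)$. Propositions \ref{double}, \ref{embed} and \ref{birat} give the smoothness of $X$, the map $\mu$, and assertions (1) and (2). The sectional genus of $U$ is $1+(13+9)/2=12$.

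The surface $S\simeq\Bl_{[p]}\tS$ has degree $13$, with $h\cdot K_S=1$, $K_S^2=-1$ and $c_2(S)=25$. By \eqref{self},
\[
(S^2)_X=52+2-1-25=28,\qquad (U^2)_W=78+27+2-46=61 .
\]
The lattice $\Lambda=\langle h^2,U\rangle\subset H^4(W,\Z)$ has discriminant $3\cdot61-13^2=14$. It is saturated because $14$ is squarefree. This proves (3).

By Theorem \ref{bd}, the lattice $l^\perp\subset H^2(\tS,\Z)$ is saturated in $g^\perp$. Hence $l^\perp(-1)$ is Hodge isometric to a saturated sublattice $M\subset(h^2)^\perp\subset H^4(W,\Z)$ of rank $21$. The orthogonal projection of $[U]$ to $M_{\mathbb Q}$ is a Hodge class, so it vanishes when $\Pic(\tS)=\Z l$. This is the case for very general $L$. Both $M$ and $[U]$ are locally constant over the connected open set of general pairs $(L,N)$, so $[U]\perp M$ for all these pairs. Thus $M\subset\Lambda^\perp$. Both lattices are saturated of rank $21=b_4(W)-2$, so they coincide. This proves (4).
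\end{proof}

\begin{rmk}
The closures of the fibres $\Omega_w$ form a congruence of unisecant $3$-folds to $X$, in the terminology of \cite{RS}. The proof identifies its parameter space with the Pfaffian dual $W$ of $\tS$, which depends neither on the centre of projection nor on $X$. Since $W$ is rational, so is $X$.
\end{rmk}

\section{Cycles of odd degree and rationality}\label{sec:odd}

The criterion below rests on Beauville's quadric bundle (\cite[Exemple 1.4.4]{Be}, \cite[Proposition 6]{HPT}) and on Springer's theorem \cite{Sp}: a quadric over a field has a rational point if it has a point of odd degree. The same holds for the proof in \cite{RS} and for Ohmiya's extension to any number of quadrics \cite[Theorem 2.9]{Oh}. We give a direct version, without the determinantal quartic and the Segre threefold used in \cite{RS}.

\begin{thm}[{\cite[Theorem 1.7]{RS}}]
If a smooth complete intersection of three quadrics $X\subset\p^7$ carries a $2$-cycle of odd degree, then $X$ is rational.
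\end{thm}

\begin{proof}
In this proof $N$ is the space of quadratic forms defining $X$, $b_n$ is the polar form of $n\in N$, and $S$ is a component of odd degree of the cycle. The lines of $X$ through a point are defined by three quadrics in $\p^3$, so they cover $X$. Those through a general point $x_0$ are free \cite[II.3.11]{Ko}. Their normal bundles have degree zero, hence are trivial, and so these lines are finite in number. A general deformation of a free curve avoids any given subset of codimension two \cite[II.3.7]{Ko}. We can therefore choose a line $\ell=\p(R)\subset X$ disjoint from $S$ and from the lines through $x_0$.

Let $Y$ be the variety of pairs $([n],\Pi)$, where $\Pi\supset\ell$ is a plane on which $n$ vanishes. No quadric of the net is singular at a point of $X$. Hence the general one is smooth, all have rank at least $6$, and the $b_n$-orthogonal $R^\perp$ always has dimension $6$. So the fibres of $Y\to\p(N)$ are quadric surfaces in $\p(R^\perp/R)$, the general fibre is smooth, and $Y$ is an irreducible fourfold.

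Let $X^\circ\subset X$ be the open set of points $[x]$ for which the map $R\to N^*$, $r\mapsto b_\bullet(r,x)$, is injective. It contains $x_0$, since no line of $X$ joins $x_0$ to $\ell$. For $[x]\in X^\circ$ there is a unique $[n]$ with $b_n(R,x)=0$, and then $([n],\langle\ell,x\rangle)\in Y$. This morphism $X^\circ\to Y$ is injective: if $[x]$ and $[x+r]$ both lie in $X$, with $r\in R$, then $b_\bullet(r,x)=0$. So $X$ is birational to $Y$.

Let $k=\C(\p(N))$, and form $R^\perp$ for the generic quadric of the net. The intersection product of $S_k$ with the codimension two space $\p(R^\perp)$ is a zero-cycle class of odd degree, supported on $S_k\cap\p(R^\perp)$. So this set contains a closed point of odd degree. That point is not on $\ell$, and its span with $\ell$ is a point of odd degree on the smooth quadric $Y_k$. By Springer's theorem $Y_k$ has a $k$-point. Hence $Y_k$ is rational over $k$, and $X$ is rational.
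\end{proof}

\end{document}
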